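\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\IBL}{\mathrm{IBL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
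\newcommand{\fb}{\mathfrak{b}}

\title{The Chern-Simons Maurer-Cartan element as a Wick expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cieliebak and Volkov: on a closed
oriented manifold of any dimension, configuration space integrals define a
Maurer-Cartan element on the dual cyclic bar complex of de Rham cohomology.
Its twisted homology is the cyclic cohomology of the de Rham algebra, and its
gauge equivalence class depends only on the manifold. We write this element
as the logarithm of a single Wick expansion in cyclic words, so that no ribbon
graphs have to be labelled or oriented. Uniqueness is obtained for all
propagators, special or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $M$ be a closed oriented manifold of dimension $n\geq1$, with de Rham
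algebra $\Om^*(M)$ and cohomology $H$. The equivariant homology of its free
loop space, relative to the constant loops, carries the string bracket and
cobracket of Chas and Sullivan~\cite{CS}. Cieliebak, Fukaya and
Latschev~\cite{CFL} proposed a chain-level model for these operations. They
equip the shifted dual cyclic bar complex
$$
  C:=B^{\mathrm{cyc}*}H[2-n]
$$
with an involutive Lie bialgebra (IBL) structure, which sees only the
intersection pairing. Further information about $M$ is to be introduced by
twisting with a Maurer-Cartan element.

Cieliebak and Volkov~\cite{CV} constructed such an element by perturbative
Chern-Simons theory, starting from a harmonic subspace $\HH$ (a complement of
$\im d$ in $\ker d$) and a propagator $G$ for $\HH$. The purpose of this paper
is to give a short proof of their two main results. The first one is

\begin{theorem}\label{thm:existence}
Every harmonic subspace $\HH\subset\Om^*(M)$ admits a propagator $G$. For
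each pair $(\HH,G)$, formula~\eqref{eq:Z} below defines a Maurer-Cartan
element $\fm$ on $C$. Its twisted homology is isomorphic to the Connes cyclic
cohomology of $\Om^*(M)$.
\end{theorem}

The second one is stated in~\cite{CV} for {\em special} propagators, which
satisfy certain side conditions. We prove it without this restriction.

\begin{theorem}\label{thm:uniqueness}
The Maurer-Cartan elements associated to any two pairs $(\HH,G)$ are
$\IBL_\infty$ gauge equivalent. The corresponding twisted $\IBL_\infty$
structures are isomorphic, and in particular homotopy equivalent.
\end{theorem}

{\bf Idea of the proof. }
Take odd noncommuting letters $y_1,\dots,y_k$, one for each point of a
configuration in $M$. Let $\p_{ij}$ be the operator that cuts and rejoins
cyclic words at a letter $y_i$ and a letter $y_j$. We set
\begin{equation}\label{eq:Z}
  e^{\fm}:=\sum_{k\geq0}\frac1{k!}\int_{\CC_k}\ev\,
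  \exp\Bigl(\sum_{i<j}G_{ij}\p_{ij}\Bigr)
  \Bigl(\frac{\tr(y_1^3)}{3\hbar}\cdots\frac{\tr(y_k^3)}{3\hbar}\Bigr).
\end{equation}
Here $\CC_k$ is the Fulton-MacPherson compactification of the space of $k$
distinct points, and $\ev$ replaces $y_i$ by a generic harmonic form at the
$i$-th point.

The operators $\p_{ij}$ commute in the graded sense. This comes down to a
table with three rows (Lemma~\ref{lem:square}), and it governs the signs in
even and odd dimensions alike. Given this, the chain rule and Stokes' theorem
reduce the Maurer-Cartan equation to the vanishing of boundary terms. The main
faces vanish because $\tr(y^4)=0$ for an odd letter $y$. The hidden faces
vanish by Kontsevich's lemma, which applies because the empty word is zero.
The same argument, run over an interval, gives the gauge equivalence. All it
needs is a path between two given pairs $(\HH,G)$, and we write one down
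explicitly.

Beyond standard de Rham theory, we quote only the basic properties of $\CC_k$
(Theorem~\ref{thm:FM}) and Quillen's description of the cyclic complex. From
\cite{CFL} and~\cite{CV} we take the definitions of the objects in the
theorems.

{\bf Relation to earlier work. }
The proof in~\cite{CV} attaches a sign to each ribbon graph with an extended
labelling and follows these signs through relabelling, cutting, gluing and a
duality operation. Part of this computation is referred to a separate thesis.
Each graph has its own compactified configuration space, for which Stokes'
theorem is derived in~\cite{CV2} from results on semi-analytic sets.
Uniqueness is proved by combining two different homotopies. None of these
steps is needed here. Signs for the integrals were also studied by
H\'ajek~\cite{Hajek}. A closely related existence result was obtained by Naef
and Willwacher~\cite{NW} from the configuration space models of~\cite{CW}.

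The cut-and-join operator on cyclic words is due to Barannikov~\cite{Bar1},
who also solved its master equation by sums over ribbon graphs for finite
dimensional algebras~\cite{Bar2}. Our analysis follows the pattern of
Chern-Simons theory with Lie algebra coefficients. The compactification and
the vanishing lemma go back to~\cite{AS,Kon,BTaubes}. The exponential of a
contraction operator and the master equation on cohomology appear
in~\cite{Cos,CM}, and propagators over an interval in~\cite{AS,BC,Iac}.
Hamilton~\cite{Ham} quantizes noncommutative Chern-Simons theory for flat
metrics by a large $N$ argument. The recursion in~\S\ref{ss:cyclic} is the
usual one for homotopy transfer~\cite{KS}. What we add is the contraction
calculus that lets this pattern run directly on cyclic words for every $n$,
and the interpolation in Proposition~\ref{prop:path}.

\section{Algebraic preliminaries}\label{sec:alg}

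This section develops the calculus of contractions. We work over $\R$ and put
$$
  \nu:=n-3.
$$
Note that $n\nu$ is even.

\subsection{Cyclic words}

Let $X$ be a finite set of graded letters and $\R\la X\ra$ the free unital
associative algebra on $X$. Let $\hbar$ be a variable of degree $2\nu$. We
denote by $\FF(X)$ the graded commutative $\R[\hbar^{\pm1}]$-algebra generated
by symbols $\tr(w)$ of degree $|w|+\nu$, linear in $w\in\R\la X\ra$, subject to
$$
  \tr(uw)=(-1)^{|u||w|}\tr(wu),\qquad \tr(1)=0.
$$
We call these symbols {\em traces}.

We allow coefficients in a graded commutative algebra $\Lambda$. If $\Lambda$
consists of differential forms, a $j$-form is given degree $-j$. Operators are
extended $\Lambda$-linearly by the Koszul rule; for example,
$\tr(\lambda w)=(-1)^{\nu|\lambda|}\lambda\tr(w)$. A {\em substitution} is a
parity preserving homomorphism $\Lambda\la X\ra\to\Lambda\la X'\ra$. It induces
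a homomorphism $\Lambda\otimes\FF(X)\to\Lambda\otimes\FF(X')$. Similarly, a
derivation $\theta$ acts by $\theta\tr(w)=(-1)^{\nu|\theta|}\tr(\theta w)$. We
write $u\,\p/\p x$ for the derivation sending the letter $x$ to $u$ and all
other letters to zero.

\subsection{Contractions}

A {\em marker} is an additional letter of degree $0$. On elements that are
linear in each of two markers $p,q$ we define an operator $s_{pq}$ of degree
$\nu$ by
\begin{equation}\label{eq:s}
\begin{aligned}
  s_{pq}\bigl(\tr(pu)\tr(qw)f\bigr)&:=(-1)^{\nu|u|}\hbar\tr(puqw)f
    &&\text{(join)},\\
  s_{pq}\bigl(\tr(puqw)f\bigr)&:=(-1)^{\nu|u|}\tr(pu)\tr(qw)f
    &&\text{(split)},
\end{aligned}
\end{equation}
where $u,w$ are words in $X$ and $f\in\FF(X)$. The sign is the Koszul sign for
moving $\tr$ past $u$, so~\eqref{eq:s} remains valid when $u,w,f$ have
coefficients in $\Lambda$. Therefore $s_{pq}$ commutes with substitutions in
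the letters other than $p,q$. It graded commutes with derivations $\theta$ in
those letters, as one sees from the substitution $1+\lambda\theta$, where
$\lambda$ has the parity of $\theta$ and $\lambda^2=0$. Clearly
$s_{pq}^2=\hbar$.

\begin{lemma}\label{lem:square}
For distinct markers $p,q,p',q'$ we have
$$
  s_{qp}=(-1)^\nu s_{pq},\qquad s_{pq}s_{p'q'}=(-1)^\nu s_{p'q'}s_{pq}.
$$
\end{lemma}

\begin{proof}
Write $\eps:=(-1)^\nu$ and $[w]:=\tr(w)$, and name the markers $1,2,3,4$.
Up to sign, every monomial arises from a monomial $F$ in the markers alone by
a substitution $i\mapsto iu_i$, followed by right multiplication with some
$f\in\FF(X)$. After multiplying the odd $u_i$ by new odd scalars we may assume
that all $u_i$ are even. Then both steps commute with the
operators~\eqref{eq:s}, so it suffices to test the identities on $F$.

The first identity follows from $[2][1]=\eps[1][2]$ and $[21]=[12]$. For the
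second one put $s:=s_{12}$ and $s':=s_{34}$. Since $s^2=s'^2=\hbar$, the
operator $ss'-\eps s's$ commutes up to sign with the invertible operators $s$
and $s'$. So we may replace $F$ by $sF$ or $s'F$. Doing so as long as this
splits a trace, we arrange that $1,2$ lie in different traces, and that $3,4$
do as well. By the first identity we may also exchange $1$ with $2$, or $3$
with $4$. Three cases remain:
$$
\begin{array}{c|cc|cc}
  F & sF & s'sF & s'F & ss'F\\ \hline
  {[1][2][3][4]} & \hbar[12][3][4] & \hbar^2[34][12]
     & \hbar[34][1][2] & \hbar^2[12][34]\\
  {[13][2][4]} & \hbar[321][4] & \hbar^2[3214]
     & \eps\hbar[143][2] & \eps\hbar^2[1432]\\
  {[13][24]} & \hbar[3241] & \hbar[32][41]
     & \hbar[1423] & \hbar[14][23]
\end{array}
$$
In each row $ss'F=\eps s'sF$.
\end{proof}

For letters $x,y\in X$, possibly equal, we define the {\em contraction}
$$
  \p_{xy}:=E\circ s_{pq}\circ D^q_y\circ D^p_x,\qquad D^p_x:=p\,\p/\p x,
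$$
where $E$ is the substitution $p,q\mapsto1$. It acts on $\FF(X)$ with degree
$\nu-|x|-|y|$. On a monomial it is a sum over the pairs formed by an
occurrence of $x$ and another occurrence of $y$. Once such a pair has been
moved to the front, its contribution is given by
\begin{equation}\label{eq:contraction}
\begin{aligned}
  \tr(xu)\tr(yw)&\longmapsto(-1)^{\nu|x|+(\nu+|y|)|u|}\,\hbar\tr(uw),\\
  \tr(xuyw)&\longmapsto(-1)^{\nu(|x|+|y|)+(\nu+|y|)|u|}\tr(u)\tr(w).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:contraction}
(a) We have $\p_{yx}=(-1)^{\nu+|x||y|}\p_{xy}$, and any two contractions
graded commute.

(b) (Chain rule.) Let $\phi$ be a substitution of the form
$y_i\mapsto\sum_ax^a\lambda_{ai}$ with $\lambda_{ai}\in\Lambda$. Then
$D^p_{x^a}\phi=\sum_i\lambda_{ai}\,\phi D^p_{y_i}$ and
$$
  \p_{x^ax^b}\,\phi=\sum_{i,j}
  (-1)^{|x^b||\lambda_{ai}|+\nu(|\lambda_{ai}|+|\lambda_{bj}|)}
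  \lambda_{ai}\lambda_{bj}\,\phi\,\p_{y_iy_j}.
$$
\end{lemma}

\begin{proof}
(a) The derivations $D$ graded commute with each other, so the symmetry
follows from the first identity in Lemma~\ref{lem:square}. Now write two
contractions with different pairs of markers. Each of the four factors of one
graded commutes with each factor of the other. For the two operators $s$ this
is the second identity in Lemma~\ref{lem:square}, and for the other factors it
is clear or was noted after~\eqref{eq:s}.

(b) Both sides of the first formula are derivations along $\phi$, and they
agree on letters. Applying this formula twice and moving the coefficients past
$D^q_{x^b}$ and $s_{pq}$ gives the second one.
\end{proof}

For a letter $y$ of degree $-1$ we define the {\em vertex}
$$
  v(y):=\frac{\tr(y^3)}{3\hbar},\qquad |v(y)|=-n.
$$

\begin{lemma}\label{lem:vertex}
(a) We have $\p_{yy}v(y)=0$ and $\tr(y^4)=0$.

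(b) We have $D^p_yv(y)=(-1)^\nu\hbar^{-1}\tr(py^2)$. If $y'\neq y$ is an odd
letter and $F$ does not contain $y$, then
$\p_{yy'}\bigl(v(y)F\bigr)=(y^2\,\p/\p y')F$.
\end{lemma}

\begin{proof}
(a) Splitting a word with three letters leaves an empty trace. Moreover,
$\tr(y\cdot y^3)=-\tr(y^3\cdot y)$.

(b) The three rotations of $y^3$ contribute equally. By~\eqref{eq:contraction},
each of them sends $\tr(y^3)\tr(y'w)$ to $(-1)^\nu\hbar\tr(y^2w)$. This is
$\hbar$ times the corresponding term of $(y^2\,\p/\p y')\tr(y'w)$.
\end{proof}

\section{$\IBL_\infty$-structures}\label{sec:IBL}

Here we express the notions occurring in the two theorems in terms of
contractions.

\subsection{The canonical IBL structure}

Let $e_a$ be a basis of $H$ with degrees $\alpha_a$. Define the dual basis
$e^a$ and a matrix $T$ by
$$
  (-1)^{\alpha_a}\int_Me_ae^b=\delta_a^b,\qquad
  (-1)^{\alpha_a-1}e^a=\sum_bT^{ab}e_b.
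$$
Thus $-T$ is the inverse transpose of the intersection matrix. In particular,
$T^{ab}=0$ unless $\alpha_a+\alpha_b=n$, and
$T^{ba}=(-1)^{\alpha_a\alpha_b}T^{ab}$.

Take letters $x^a$ of degree $\alpha_a-1$. We view the words in these letters
as the basis dual to the basis $e_{a_1}\otimes\dots\otimes e_{a_r}$ of
$H[1]^{\otimes r}$, and $\tr(w)$ as the signed sum of all rotations of $w$.
Then $C[1]$ is the space of series of single traces, and its completed
$\ell$-th symmetric power is the space of series of products of $\ell$ traces.

The bracket and cobracket of~\cite{CFL}, which are the transposes of the
formulas in~\cite[\S5.1]{CV}, read as follows. One sums, over all ways of
rotating the arguments into the form shown, the terms
\begin{equation}\label{eq:IBL}
\begin{aligned}
  \fp_{2,1,0}:\quad\tr(x^au)\otimes\tr(x^bw)&\longmapsto
    (-1)^{\nu|x^a|+(\nu+|x^b|)|u|}\,T^{ab}\tr(uw),\\
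  \fp_{1,2,0}:\quad\tr(x^aux^bw)&\longmapsto
    \tfrac12(-1)^{(\nu+|x^b|)|u|}\,T^{ab}\tr(u)\tr(w).
\end{aligned}
\end{equation}
Their extensions to products of traces, as operators of order two and one,
are denoted by $\wh\fp_{2,1,0}$ and $\wh\fp_{1,2,0}$.

If $T^{ab}\neq0$, then $\nu(|x^a|+|x^b|)=(n-3)(n-2)$ is even. Also,
$T^{ab}\p_{x^ax^b}$ is symmetric in $a,b$ by Lemma~\ref{lem:contraction}(a).
Comparing~\eqref{eq:IBL} with~\eqref{eq:contraction} therefore gives
\begin{equation}\label{eq:Delta}
  \Delta:=\wh\fp_{1,2,0}+\hbar\,\wh\fp_{2,1,0}
  =\frac12\sum_{a,b}T^{ab}\p_{x^ax^b}.
\end{equation}
These contractions have degree $-1$, so they anticommute and $\Delta^2=0$.

\subsection{Maurer-Cartan elements and gauge equivalence}

We assign {\em weight} $1$ to each letter, $2$ to the symbol $\tr$, and $4$ to
$\hbar$. Contractions preserve weight, and a vertex has weight $1$. We
complete $\FF(\{x^a\})$ with respect to weight. A series is called
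{\em admissible} if all its terms have positive weight and it has the form
$$
  f=\sum_{\ell\geq1,\ g\geq0}\hbar^{g-1}f_{\ell,g},
$$
where $f_{\ell,g}$ is a series of products of $\ell$ traces.

The following definitions are those of~\cite[\S\S7, 9]{CFL}, in the form in
which they are used in~\cite[\S4]{CV}. A {\em Maurer-Cartan element} is an
admissible series $\fm$ of degree $0$ with $\Delta e^\fm=0$. The
{\em twisted $\IBL_\infty$ structure} is given by the operator
$e^{-\fm}\Delta e^\fm$. Its differential on $C$ is
$\fp_{2,1,0}(\fm_{1,0},\cdot)$, whose homology is the {\em twisted homology}.
Two Maurer-Cartan elements $\fm_0,\fm_1$ are {\em gauge equivalent} if there
are a smooth path of Maurer-Cartan elements $\fm_t$ joining them and a smooth
path of admissible series $\fb_t$ of degree $1$ such that
\begin{equation}\label{eq:gauge}
  \frac{d}{dt}e^{\fm_t}=\Delta(\fb_te^{\fm_t}).
\end{equation}

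\begin{lemma}\label{lem:iso}
Gauge equivalent Maurer-Cartan elements have isomorphic twisted
$\IBL_\infty$ structures.
\end{lemma}

\begin{proof}
Put $\Delta_t:=e^{-\fm_t}\Delta e^{\fm_t}$, so that~\eqref{eq:gauge} becomes
$\dot\fm_t=\Delta_t(\fb_t)$. Since $\Delta_t$ has order two and kills $1$, we
have $[\Delta_t,\fb_t]=\dot\fm_t+Y_t$ for a derivation $Y_t$ of degree $0$.
It is the bracket with $\hbar\fb_t$, so it raises weight and contains no
negative powers of $\hbar$. From $\Delta_t^2=0$ we get
$$
  \dot\Delta_t=[\Delta_t,\dot\fm_t]=[Y_t,\Delta_t].
$$
The solution of $\dot\psi_t=Y_t\psi_t$, $\psi_0=1$, is thus an algebra
automorphism with $\psi_t\Delta_0=\Delta_t\psi_t$. The map $\psi_1$ is an
$\IBL_\infty$-isomorphism, all of whose components have a single input.
\end{proof}

\section{Propagators}\label{sec:prop}

In this section we define propagators, allowing them to depend on a parameter.
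Throughout, $I$ is either a point or the interval $[0,1]$, and $d$ is the full
exterior derivative, including the direction of $I$. Fibre integrals follow
the convention $\int\xi\eta=(\int\xi)\eta$ for $\eta$ pulled back from the
base. For a compact fibre $F$, Stokes' theorem then reads
\begin{equation}\label{eq:Stokes}
  \int_Fd\xi=(-1)^{\dim F}d\int_F\xi+\int_{\p F}\xi.
\end{equation}

Let $\CC_2$ be the oriented real blow-up of $M\times M$ along the diagonal,
and let $\tau$ be the involution exchanging the two points. We put
$$
  \kappa(j):=(-1)^{j(j-1)/2},\qquad K^{ab}:=-(-1)^{n\alpha_a}T^{ab},\qquad
  \Sym:=\tfrac12\bigl(1+(-1)^n\tau^*\bigr).
$$
The matrix $K$ is invertible and satisfies
\begin{equation}\label{eq:K}
  K^{ba}=(-1)^{n+\alpha_a\alpha_b}K^{ab}.
\end{equation}

\begin{definition}\label{def:data}
{\em Propagator data over $I$} consist of closed forms $\om_a$ on $I\times M$
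representing the classes $\kappa(\alpha_a)e_a$, together with an $(n-1)$-form
$G$ on $I\times\CC_2$ such that
$$
  dG=\Pi:=\sum_{a,b}K^{ab}\,\om_a\times\om_b,\qquad \tau^*G=(-1)^nG.
$$
\end{definition}

By~\eqref{eq:K} we have $\tau^*\Pi=(-1)^n\Pi$. If $I$ is a point, then choosing
the $\om_a$ amounts to choosing their span $\HH$, which is a harmonic subspace,
and we call $G$ a {\em propagator for $\HH$}. The identity
$\kappa(j)\kappa(n-j)=(-1)^{nj+j}\kappa(n)$ gives
\begin{equation}\label{eq:Pi}
  \Pi=\kappa(n)\sum_ae_a\times e^a,
\end{equation}
where the classes are represented in $\HH$. So our propagators are exactly
those of~\cite[\S6.3]{CV}, multiplied by the sign $\kappa(n)$.

\begin{lemma}\label{lem:exist}
Every harmonic subspace admits a propagator. Moreover, the pullback
$H^{n-1}(M\times M)\to H^{n-1}(\CC_2)$ is surjective.
\end{lemma}

\begin{proof}
The space $\CC_2$ is homotopy equivalent to the complement of the diagonal.
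The Thom isomorphism thus yields an exact sequence
$$
  H^{n-1}(M\times M)\to H^{n-1}(\CC_2)\to H^0(M)\xrightarrow{\ \iota\ }
  H^n(M\times M)\to H^n(\CC_2),
$$
where $\iota$ is the pushforward along the diagonal. Integration over one
factor is, up to sign, a left inverse of $\iota$. Hence $\iota$ is injective
and the first map is surjective. By~\eqref{eq:Pi} and the formula for the
diagonal class~\cite[Lemma~11.22]{BottTu}, we have $[\Pi]=\pm\iota(1)$. So
$\Pi$ has a primitive on $\CC_2$, to which we apply $\Sym$.
\end{proof}

Let $I$ be a point. Denoting integration over the point $z_i\in M$ by
$\int_i$, we define operators on $\Om^*(M)$ by
$$
  (P\beta)(z_2):=\int_1G(z_1,z_2)\beta(z_1),\qquad
  (\pi\beta)(z_2):=(-1)^n\int_1\Pi(z_1,z_2)\beta(z_1).
$$
The first one is a fibre integral along the bundle $\CC_2\to M$.

\begin{lemma}\label{lem:homotopy}
We have $dP+Pd=\pi-\kappa(n)$.
\end{lemma}

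\begin{proof}
Apply~\eqref{eq:Stokes} to $G\beta(z_1)$. Since $z_1=z_2$ on the boundary, we
get $dP+Pd=\pi-h$, where the function $h$ is $(-1)^n$ times the integral of
$G$ over the boundary of the fibre. Now $P1=0$ for degree reasons, so
$h=\pi1$. By~\eqref{eq:Pi} this equals $\kappa(n)$.
\end{proof}

\section{Configuration spaces}\label{sec:config}

We recall the compactification of Fulton and MacPherson~\cite{FM} in its
version for smooth manifolds, and then prove the vanishing lemma for its faces.

\begin{theorem}[{\cite[\S5]{AS}}, see also~\cite{Sinha}]\label{thm:FM}
The space of $k$ distinct points $z_1,\dots,z_k\in M$ is the interior of a
compact manifold with corners $\CC_k$, which for $k=2$ is the blow-up above.
It has the following properties.

(a) The maps $z_i$ and $(z_i,z_j)$, $i\neq j$, extend to smooth maps
$\CC_k\to M$ and $\CC_k\to\CC_2$.

(b) The codimension one stratum is the disjoint union of faces $F_S$ indexed
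by the subsets $S\subset\{1,\dots,k\}$ with $|S|\geq2$. The face $F_S$ fibres
over the space of configurations in which the points of $S$ are merged to one
point $z$. Its fibre consists of the tuples $(u_i)_{i\in S}$ of distinct
vectors in $T_zM$, modulo translations and positive dilations. The fibre is
oriented as an open subset of the sphere of rays in $(T_zM)^S/T_zM$.

(c) For $i,j\in S$, the map $(z_i,z_j)$ sends a point of $F_S$ to the ray
through $u_j-u_i$, viewed as a point of $\p\CC_2$ over $z$. All other maps
in~(a) factor on $F_S$ through the base.
\end{theorem}

We orient $\CC_k$ like $M^k$, so that $\int_{\CC_k}=\int_k\cdots\int_1$. Given
propagator data over $I$, we denote by $G_{ij}$ and $\Pi_{ij}$ the pullbacks to
$I\times\CC_k$ under $(z_i,z_j)$. They are smooth, and $G_{ji}=(-1)^nG_{ij}$.
A {\em graph} may have multiple edges, but no loops. For a graph $\Gamma$ we
write $G_\Gamma$ for the product of the $G_{ij}$ over its edges. This form is
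defined up to sign.

\begin{lemma}[cf.~\cite{Kon}]\label{lem:vanish}
Let $\Gamma$ be a graph with vertex set $S$, $|S|\geq2$, which has a vertex $j$
of valence at most $2$. Suppose that $\Gamma$ is not the graph with two
vertices and one edge. Then the integral of $G_\Gamma$ along the fibres of
$I\times F_S$ vanishes.
\end{lemma}

\begin{proof}
Suppose that $j$ has valence $2$, with neighbours $i$ and $l$, possibly equal.
Consider the fibrewise involution $u_j\mapsto u_i+u_l-u_j$, which is defined
almost everywhere. It is induced by a linear map of determinant $(-1)^n$, so
it multiplies the orientation by $(-1)^n$. It exchanges $u_j-u_i$ and
$u_l-u_j$, hence the $(n-1)$-forms $G_{ij}$ and $G_{jl}$, and it fixes the
other factors. So it multiplies $G_\Gamma$ by $(-1)^{n-1}$, and the integral
equals its own negative.

Suppose that $j$ has valence at most $1$ and $|S|\geq3$. Let $i$ be the
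neighbour of $j$, or any other vertex if $j$ has none. Rescale $u_j-u_i$ while
fixing all vectors other than $u_j$. This defines a vector field along the
fibres. It has no zeros, because it changes the ratio $|u_j-u_i|/|u_l-u_i|$
for a third vertex $l$. It preserves the rays of all edges, so its contraction
with $G_\Gamma$ is zero. Hence the fibre integral vanishes.

In the remaining case $|S|=2$ and there is no edge. Then we integrate the
function $1$ over $S^{n-1}$ and obtain zero. (For $n=1$ the two points have
opposite orientations.)
\end{proof}

\section{The Maurer-Cartan element}\label{sec:MC}

This section contains the proof of Theorem~\ref{thm:existence}. In
\S\ref{ss:def} and~\S\ref{ss:MCeq} we work with propagator data over $I$, so
that the results also apply in~\S\ref{sec:gauge}.

\subsection{Definition of the Maurer-Cartan element}\label{ss:def}

Take letters $y_1,\dots,y_k$ of degree $-1$ and coefficients in
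$\Lambda=\Om^*(I\times\CC_k)$. Write $v_i:=v(y_i)$ and $\p_{ij}:=\p_{y_iy_j}$.
By Lemma~\ref{lem:contraction}(a), the operator $G_{ij}\p_{ij}$ is symmetric
in $i,j$. These operators have degree $0$ and commute with each other. Define
$$
  \Phi_k:=\exp\Bigl(\sum_{i<j}G_{ij}\p_{ij}\Bigr)(v_1\cdots v_k),
$$
a finite sum because each contraction removes two letters. Let $\ev$ be the
degree preserving substitution
$$
  y_i\longmapsto A(z_i),\qquad A:=\sum_ax^a\om_a.
$$
The right hand side of~\eqref{eq:Z} is the series
$$
  Z:=1+\sum_{k\geq1}\frac1{k!}\int_{\CC_k}\ev\Phi_k
$$
with coefficients in $\Om^*(I)$. The integrals exist by
Theorem~\ref{thm:FM}(a), and the $k$-th term has degree $0$ and weight $k$.

Expanding the exponential writes $\int_{\CC_k}\ev\Phi_k$ as a sum over the
graphs $\Gamma$ on $\{1,\dots,k\}$. A graph with $r_{ij}$ edges between $i$ and
$j$ contributes
$$
  W_\Gamma:=\int_{\CC_k}\ev\prod_{i<j}
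  \frac{(G_{ij}\p_{ij})^{r_{ij}}}{r_{ij}!}\,(v_1\cdots v_k).
$$

\begin{lemma}\label{lem:log}
We have $Z=e^\fm$, where
$$
  \fm:=\sum_{k\geq1}\frac1{k!}\sum_{\Gamma\text{ connected}}W_\Gamma.
$$
The series $\fm$ is admissible of degree $0$, and its part
$\hbar^{-1}\fm_{1,0}$ is the sum over trees.
\end{lemma}

\begin{proof}
Exchanging two labels multiplies both the orientation of $\CC_k$ and the
product $v_1\cdots v_k$ by $(-1)^n$. So $W_\Gamma$ is invariant under
relabelling. It is multiplicative under disjoint union by Fubini's theorem,
with no sign because each $W_\Gamma$ is even. The first assertion is now the
exponential formula for labelled graphs.

For connected $\Gamma$, contract first along a spanning tree. These $k-1$
contractions are all joins, and they produce $\hbar^{-1}$ times a single trace.
Every further contraction either raises the number of traces or raises the
power of $\hbar$, and at least one trace always remains. The other assertions
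follow.
\end{proof}

\begin{remark}
Recording which letter of each vertex is used by each contraction turns
$\Gamma$ into a trivalent ribbon graph. The traces correspond to its boundary
components, and the remaining letters to its leaves. The relation $\tr(1)=0$
discards the graphs having a boundary component without leaves. Thus $\fm$ is
a signed sum of the same integrals as in~\cite[\S8.1]{CV}. Its signs are
dictated by~\eqref{eq:Z}; we neither use the sign exponents of~\cite{CV} nor
compare with them term by term.
\end{remark}

\subsection{Proof of the Maurer-Cartan equation}\label{ss:MCeq}

If $I$ is a point, the next statement says that $\fm$ is a Maurer-Cartan
element.

\begin{proposition}\label{prop:master}
For all propagator data over $I$ we have $(d+\Delta)e^\fm=0$.
\end{proposition}

\begin{proof}
{\bf Step 1: the integrand. }
Since the $\om_a$ are closed and contractions graded commute, we have
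$$
  d\ev\Phi_k=\sum_{i<j}\Pi_{ij}\ev\p_{ij}\Phi_k.
$$
Next we apply the chain rule to~\eqref{eq:Delta} with
$\lambda_{ai}=\om_a(z_i)$. For $\alpha_a+\alpha_b=n$ its sign exponent is
$(\alpha_b-1)\alpha_a+\nu n\equiv n\alpha_a$ mod $2$. By the definition of
$\Pi$ we obtain
$$
  \Delta\ev\Phi_k=-\frac12\sum_{i,j}\Pi_{ij}\ev\p_{ij}\Phi_k.
$$
The terms with $i=j$ vanish, because $\p_{ii}$ commutes with the exponential
and $\p_{ii}v_i=0$. Hence $(d+\Delta)\ev\Phi_k=0$. The operator $\Delta$ graded
commutes with integration, so by~\eqref{eq:Stokes} it remains to show that
$\int_{F_S}\ev\Phi_k=0$ for every $S$.

{\bf Step 2: hidden faces. }
Consider a graph $\Gamma$ whose term in $\Phi_k$ is nonzero, and let $\Gamma_S$
be the subgraph induced on $S$. Then $\Gamma_S$ has a vertex of valence at most
$2$. Otherwise the contractions along $\Gamma_S$, which we may perform first,
would use up all letters of $\prod_{i\in S}v_i$ and leave only empty traces.

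On $F_S$, the term of $\Gamma$ in $\ev\Phi_k$ is $G_{\Gamma_S}$ times a form
pulled back from the base. By Lemma~\ref{lem:vanish} its integral is zero,
unless $S=\{i,j\}$ and exactly one edge joins $i$ to $j$.

{\bf Step 3: main faces. }
For $S=\{i,j\}$, the terms not covered by Step~2 add up to
$$
  G_{ij}\ev\exp(L)\,\p_{ij}(v_1\cdots v_k),\qquad
  L:=\sum_{l<m,\ \{l,m\}\neq S}G_{lm}\p_{lm}.
$$
Let $\rho$ be the substitution $y_j\mapsto y_i$. On $F_S$ we have
$\ev=\ev\circ\rho$, and $G_{il}=G_{jl}$ for $l\notin S$. The chain rule gives
$\rho(\p_{il}+\p_{jl})=\p_{il}\rho$. Hence $\rho L=L'\rho$, where $L'$ is the
part of $L$ that does not involve the index $j$. It therefore suffices to show
that $\rho\,\p_{ij}(v_iv_j)=0$. By Lemma~\ref{lem:vertex},
\[
  \rho\,\p_{ij}(v_iv_j)=\rho\,(y_i^2\,\p/\p y_j)v_j
  =(-1)^\nu\hbar^{-1}\tr(y_i^4)=0.\qedhere
\]
\end{proof}

\subsection{The twisted homology}\label{ss:cyclic}

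Now let $I$ be a point. We first write the twisted differential as a
derivation. Define series $u_a$ in the letters $x^b$ by
$$
  D^p_{x^a}\fm_{1,0}=(-1)^{\nu|x^a|}\tr(pu_a).
$$
Thus $u_a$ is the signed sum of the words $u$ over all rotations $\tr(x^au)$ of
the terms of $\fm_{1,0}$. Since $\fm_{1,0}$ is even, we have
$|u|\equiv\nu+|x^a|$, and for $T^{ab}\neq0$ this is congruent to $|x^b|+1$. The
sign in the first line of~\eqref{eq:IBL} then reduces to $(-1)^\nu$. So
$\fp_{2,1,0}(\fm_{1,0},\cdot)$ is induced by the odd derivation
$$
  Q:=\sum_{a,b}T^{ab}u_a\,\p/\p x^b.
$$
Let $\cA$ be the series in the $x^a$ without constant term, with coefficients
in $\Om^*(M)$, that is determined recursively by
\begin{equation}\label{eq:recursion}
  \cA=A+P(\cA^2).
\end{equation}
It has degree $-1$.

\begin{lemma}\label{lem:trees}
We have $u_a=(-1)^{n|x^a|}\int_M\om_a\cA^2$. Consequently, $QA=-\pi(\cA^2)$.
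\end{lemma}

\begin{proof}
Apply $D^p_{x^a}$ to the sum over trees in Lemma~\ref{lem:log}. By the chain
rule this singles out one vertex, the root. We may give the root the label $k$
if we replace $1/k!$ by $1/(k-1)!$. The operators $G_{ij}\p_{ij}$ and the pairs
$(\int_j,v_j)$ are even. So the only signs come from moving $D^p_{x^a}$ past
$\int_k$ and from the formula for $D^p_{y_k}v_k$ in Lemma~\ref{lem:vertex}(b).
A rooted tree thus contributes to $D^p_{x^a}\fm_{1,0}$ the term
$$
  \frac{(-1)^{n|x^a|+\nu}}{(k-1)!}\int_k\om_a(z_k)\int_{k-1}\cdots\int_1
  \ev\prod_{\text{edges}}(G_{ji}\p_{ji})
  \bigl(v_1\cdots v_{k-1}\tr(py_k^2)\bigr).
$$
To evaluate it, we may assume that the labels increase towards the root, and
we contract the edges from the root outwards. By Lemma~\ref{lem:vertex}(b), the
edge from a vertex $j$ to its parent $i$ absorbs $v_j$ and acts as the
derivation $G_{ji}\,y_j^2\,\p/\p y_i$. Together with $\int_j$ this derivation
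is even. It therefore replaces one of the two letters $y_i$ by $P(y_j^2)$,
without a sign. Finally, $\ev$ replaces the remaining letters by $A$.

The result is a sum over planar binary trees with $k$ vertices, with $A$ at the
leaves, the product at the vertices and $P$ on the edges. Each planar tree
occurs once for each of the $(k-1)!$ labellings of the vertices other than the
root. This is the expansion of $\cA^2$ obtained by
iterating~\eqref{eq:recursion}. Hence
$$
  D^p_{x^a}\fm_{1,0}=(-1)^{n|x^a|+\nu}\int_M\om_a\tr(p\cA^2).
$$
Moving $\int_M\om_a$ inside the trace costs $(-1)^{\nu\alpha_a}$, and
$\nu+\nu\alpha_a\equiv\nu|x^a|$. This proves the first formula. The second one
follows from $(-1)^{n|x^a|}T^{ab}=-(-1)^nK^{ab}$ and the definition of $\pi$.
\end{proof}

\begin{lemma}\label{lem:twisting}
We have $(d+Q)\cA+\kappa(n)\cA^2=0$.
\end{lemma}

\begin{proof}
Call the left hand side $R$. Equation~\eqref{eq:recursion} and
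Lemmas~\ref{lem:homotopy} and~\ref{lem:trees} give
$$
  d\cA=\pi(\cA^2)-\kappa(n)\cA^2-Pd(\cA^2),\qquad
  Q\cA=-\pi(\cA^2)-PQ(\cA^2).
$$
Hence $R=-P(d+Q)(\cA^2)=-P(R\cA-\cA R)$. Since $\cA$ has no constant term,
$R=0$ by induction on word length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
In view of Lemma~\ref{lem:exist}, Lemma~\ref{lem:log} and
Proposition~\ref{prop:master}, only the twisted homology remains to be
computed. The series in the $x^a$ without constant term form the graded dual of
the tensor coalgebra $BH=\bigoplus_{r\geq1}H[1]^{\otimes r}$, and $Q$ is dual
to a coderivation of $BH$. We read $\kappa(n)\cA$ as a map $BH\to\Om^*(M)$.
Lemma~\ref{lem:twisting} says that it is a twisting cochain. Equivalently, the
induced coalgebra map
$$
  f:BH\longrightarrow B\Om^*(M)
$$
to the bar construction is a chain map. Its linear part sends $e_a$ to
$\pm\om_a$ and is therefore a quasi-isomorphism.

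In a tensor coalgebra, the cyclically invariant tensors form the kernel of the
difference between the coproduct and its opposite. They are thus preserved by
coderivations and by coalgebra maps. For $BH$, the dual of this subcomplex is
the quotient by commutators with the differential $Q$. Up to the degree shift,
this is $C$ with its twisted differential. For the bar construction of a
differential graded algebra, the norm map identifies this subcomplex with the
Connes cyclic complex~\cite[\S1]{Quillen}.

The restriction of $f$ to these subcomplexes preserves the increasing
filtration by length. On the $r$-th graded piece it is the map
$$
  \bigl(H[1]^{\otimes r},0\bigr)^{\mathbb{Z}/r}\longrightarrow
  \bigl(\Om^*(M)[1]^{\otimes r},d\bigr)^{\mathbb{Z}/r}
$$
induced by the linear part. This is a quasi-isomorphism by the K\"unneth
formula and the exactness of taking invariants over $\R$. The filtration starts
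at $r=1$ and is exhaustive, so the restriction of $f$ is a quasi-isomorphism.
Its dual gives the desired isomorphism.
\end{proof}

\section{Gauge equivalence}\label{sec:gauge}

Because Proposition~\ref{prop:master} holds over an interval,
Theorem~\ref{thm:uniqueness} reduces to the following statement.

\begin{proposition}\label{prop:path}
Any two sets of propagator data $(\om^0,G^0)$ and $(\om^1,G^1)$ over a point
are the restrictions to $t=0$ and $t=1$ of propagator data over $[0,1]$.
\end{proposition}

\begin{proof}
For tuples of forms $\xi=(\xi_a)$ and $\eta=(\eta_a)$ we write
$$
  \xi\star\eta:=\Sym\sum_{a,b}K^{ab}\,\xi_a\times\eta_b.
$$
If $\xi_a$ and $\eta_a$ have degree $\alpha_a$, then $\xi\star\eta=\eta\star\xi$
by~\eqref{eq:K}. Since $\Pi=\om\star\om$, we get
\begin{equation}\label{eq:squares}
  \Pi-\Pi^0=(\om-\om^0)\star(\om+\om^0)
\end{equation}
for any representatives $\om_a$.

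Choose forms $\lambda_a$ on $M$ with $d\lambda_a=\om^1_a-\om^0_a$.
By~\eqref{eq:squares}, the $\Sym$-invariant form
$$
  \gamma:=G^1-G^0-\lambda\star(\om^1+\om^0)
$$
on $\CC_2$ is closed. By Lemma~\ref{lem:exist} its class comes from
$H^{n-1}(M\times M)$. By the K\"unneth formula and the invertibility of $K$,
this class is represented by $\sum K^{ab}\zeta_a\times(\om^1_b+\om^0_b)$ for
some closed forms $\zeta_a$ of degree $\alpha_a-1$. Applying $\Sym$, we see
that it is also represented by $\zeta\star(\om^1+\om^0)$. After replacing
$\lambda$ by $\lambda+\zeta$ we may therefore assume that $\gamma=d\mu$. We can
take $\mu=\Sym\mu$. Now set
$$
  \om:=\om^0+d(t\lambda),\qquad
  G:=G^0+(t\lambda)\star(\om+\om^0)+d(t\mu).
$$
Then $G$ is $\Sym$-invariant, and $dG=\Pi$ by~\eqref{eq:squares}. The
restrictions to $t=0$ and $t=1$ are the given data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
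Join the two pairs $(\HH,G)$ by Proposition~\ref{prop:path}, and write the
resulting series from Lemma~\ref{lem:log} as $\fm=\fm_t+dt\,\fb_t$. Then
$\fm_t$ and $\fb_t$ are admissible of degrees $0$ and $1$, and $\fm_0,\fm_1$
are the two given Maurer-Cartan elements. Since
$e^\fm=(1+dt\,\fb_t)e^{\fm_t}$, Proposition~\ref{prop:master} reads
$$
  \Delta e^{\fm_t}
  +dt\Bigl(\frac{d}{dt}e^{\fm_t}-\Delta(\fb_te^{\fm_t})\Bigr)=0.
$$
So every $\fm_t$ is a Maurer-Cartan element and~\eqref{eq:gauge} holds. The
assertion about the twisted structures follows from Lemma~\ref{lem:iso}.
\end{proof}

\end{document}
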